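\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathrsfs,microtype,hyperref}

\theoremstyle{plain}
\newtheorem*{hypotheses}{Hypotheses}
\newtheorem*{introexample}{Example}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem*{introdefinition}{Definition}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{miniremark}[theorem]{}

\newcommand{\without}{\sim}
\newcommand{\restrict}{\mathop{\llcorner}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\Bdry}{Bdry}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\spt}{spt}
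\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\weakD}{\mathbf D}
\DeclareMathOperator{\boundary}{\partial}

\title{A short proof of the Sobolev-Poincaré inequality and \\
the geodesic diameter bound for varifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Sobolev-Poincaré inequality of U.~Menne and
C.~Scharrer for generalised weakly differentiable functions on varifolds, and
of the resulting bound for geodesic distances by mean curvature. Both follow
from one halving step, which treats a surface and its boundary simultaneously,
and the maximal inequality on the real line. The constants are explicit and
corners are admitted. An example shows that, in dimensions three and higher,
the original statement of the diameter bound needs a correction: paths must be
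allowed to run in the support of the boundary varifold.
\end{abstract}

\paragraph{MSC-classes 2020} 53A07 (Primary); 46E35, 49Q05, 49Q15 (Secondary).

\paragraph{Keywords} Varifold $\cdot$ Sobolev-Poincaré inequality $\cdot$
geodesic diameter $\cdot$ mean curvature $\cdot$ maximal inequality.

\tableofcontents

\section{Introduction}

In this introduction, \emph{$m$ and $n$ denote integers with
$2 \leq m \leq n$, and $U$ denotes an open subset of $\R^n$}. The notation is
reviewed in Section~\ref{sec:notation}.

\begin{introdefinition}
For points $a$ and $b$ of a closed set $X \subset \R^n$, the \emph{geodesic
distance} $\sigma_X(a,b)$ is the infimum of the lengths of paths from $a$ to
$b$ in $X$; it equals $\infty$ if there is no such path. The supremum of
$\sigma_X$ is the \emph{geodesic diameter} of $X$.
\end{introdefinition}

U.~Menne and C.~Scharrer estimate in \cite{MS3} the geodesic diameter of a
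varifold by the mean curvatures of the varifold and of its boundary. They
derive this from a Sobolev-Poincaré inequality. Our purpose is to simplify the
proofs of both results.

\subsection{The results in the varifold setting}

The following are the hypotheses on density and boundary of \cite{MS3}.

\begin{hypotheses}
Suppose $V \in \mathbf V_m(U)$ and $W \in \mathbf V_{m-1}(U)$ have locally
bounded first variation, each of them has density at least $1$ almost
everywhere with respect to its weight, and one of the following holds.
\begin{enumerate}
\item $m=2$, $W=0$, and $\psi = \|\delta V\|$.
\item $m=3$, $\|\delta V\| \leq \|V\| \restrict |\mathbf h(V,\cdot)| + \|W\|$,
and $\psi = \|V\| \restrict |\mathbf h(V,\cdot)|^2 + \|\delta W\|$.
\item $m>3$, $\|\delta V\| \leq \|V\| \restrict |\mathbf h(V,\cdot)| + \|W\|$,
$\|\delta W\|$ is absolutely continuous with respect to $\|W\|$, and
$\psi = \|V\| \restrict |\mathbf h(V,\cdot)|^{m-1}
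+ \|W\| \restrict |\mathbf h(W,\cdot)|^{m-2}$.
\end{enumerate}
\end{hypotheses}

The first theorem is the Sobolev-Poincaré inequality \cite[4.5]{MS3} in its
full generality.

\begin{MainThm}[see \ref{remark:pairs} and \ref{thm:sobolev}] \label{Thm:A}
Suppose $V$, $W$, and $\psi$ satisfy the Hypotheses,
$f \in \mathbf T_{\Bdry U}(V) \cap \mathbf T_{\Bdry U}(W)$,
$E = \{x : f(x)>0\}$, and the inequalities $|V \weakD f| \leq 1$ and
$|W \weakD f| \leq 1$ hold $\|V\|$ and $\|W\|$ almost everywhere,
respectively.

Then, some Borel set $Y \subset \R$ contains $f(x)$ for $\|V\|$ almost all
$x$ and satisfies
\[
\mathscr L^1(Y) \leq \Gamma \big( \|V\|(E)^{1/m} + \|W\|(E)^{1/(m-1)}
+ \psi(E) \big),
\]
where $\Gamma < \infty$ depends only on $m$.
\end{MainThm}

Connectedness enters the second theorem in the weak form introduced in
\cite[7.1]{MS2}.

\begin{introdefinition}
A varifold $V$ in $U$ with locally bounded first variation is
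\emph{indecomposable of type $\mathscr D(U,\R)$} if, for each
$f \in \mathscr D(U,\R)$ and $\mathscr L^1$ almost all $y$, the equation
$V \boundary \{x : f(x)>y\} = 0$ implies that $\{x : f(x)>y\}$ or its
complement has $\|V\|$ measure zero.
\end{introdefinition}

\begin{MainThm}[see \ref{remark:pairs} and \ref{thm:diameter}] \label{Thm:B}
Suppose $V$, $W$, and $\psi$ satisfy the Hypotheses with $U = \R^n$,
$(\|V\|+\|W\|)(\R^n) < \infty$, $V$ is indecomposable of type
$\mathscr D(\R^n,\R)$, and $X = \spt\|V\| \cup \spt\|W\|$.

Then, with $\Gamma<\infty$ depending only on $m$,
\[
\sigma_X(a,b) \leq \Gamma \psi(\R^n) \quad \text{for $a,b \in \spt\|V\|$}.
\]
In particular, if $\spt\|W\| \subset \spt\|V\|$, then the geodesic diameter of
$\spt\|V\|$ is at most $\Gamma\psi(\R^n)$.
\end{MainThm}

In \cite[7.4]{MS3}, the last conclusion is stated without the condition
$\spt\|W\| \subset \spt\|V\|$. The condition is void for $m=2$, and it holds
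for immersions and for the two Plateau problems in the introduction of
\cite{MS3}. It is, however, used tacitly in the proof given there, see
\ref{remark:gap}, and \emph{the statement is false without it}. This is the
only difference between Theorem~\ref{Thm:B} and \cite[7.4]{MS3}.

\begin{introexample}[see \ref{thm:example}]
If $m \geq 3$, then, under the assumptions in the first sentence of
Theorem~\ref{Thm:B}, the quotient of the geodesic diameter of $\spt\|V\|$ by
$\psi(\R^n)$ can be arbitrarily large.
\end{introexample}

We also deduce the diameter bounds of \cite{MS3} for immersions (see
\ref{corollary:immersions}) and for area minimising integral currents (see
\ref{thm:plateau}).

\subsection{Earlier work}

For closed immersed manifolds, the diameter bound is due to P.~Topping
\cite{Top08}. He derives a differential inequality for the volume of balls
from the Sobolev inequality of J.~Michael and L.~Simon, infers that a maximal
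function of the mean curvature is large wherever the volume ratio is small,
and covers a geodesic by balls. This strategy was carried over to Riemannian
ambient spaces by J.-Y.~Wu and Y.~Zheng \cite{WZ}, by G.~Chambers and
J.~Marx-Kuo \cite{CM}, and, starting from an $L^2$ Sobolev inequality, by
Q.~Deng \cite{Deng}. T.~Miura \cite{Miu20} reduced two-dimensional surfaces
with boundary to closed ones by doubling. The recent sharp estimates of
P.~Topping \cite{Top26} and T.~Miura \cite{Miu26} concern the extrinsic
diameter of surfaces in $\R^3$. For varifolds with boundary in all dimensions,
we know of no proof other than that of \cite{MS3}.

We keep P.~Topping's alternative between volume ratio and curvature. From
\cite{MS3}, we take the idea of pushing all measures to the real line by $f$
and of testing geodesic distance with smooth functions. Iterating a Sobolev
inequality between the radii $r$ and $r/2$ is a classical way to bound volumes
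from below, due to K.~Akutagawa \cite{Aku} and G.~Carron \cite{Car}; see also
\cite{KMR}. Our contribution is to run such an iteration for the surface and
its boundary together, with a single threshold.

\subsection{The simplification}

Call the slab $\{x : |f(x)-y|<r\}$ \emph{light} if its $\|V\|$ measure is at
most $\epsilon r^m$ and its $\|W\|$ measure is at most $\epsilon r^{m-1}$.
Suppose a light slab has $\psi$ measure at most $\epsilon r$, and cut $V$ at
two suitable levels inside it. The mean curvature, the boundary, and the cuts
each contribute at most a multiple of $\epsilon r^{m-1}$ to the first
variation of the resulting piece. By the isoperimetric inequality, its mass is
at most a multiple of $\epsilon^{m/(m-1)} r^m$. The same reasoning applies to
$W$. Since the exponent of $\epsilon$ has increased, \emph{the slab of half
the width is light again}, provided $\epsilon$ is small. Consequently, one may
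take for $Y$ the union of an interval and a superlevel set of the
Hardy-Littlewood maximal function of $f_\#(\psi \restrict E)$.

This step (see \ref{lemma:halving}) replaces the following parts of
\cite{MS3}.
\begin{enumerate}
\item The differential inequality \cite[4.1]{MS3}, together with the
composition theorems for weakly differentiable functions needed to apply it.
\item The two stopping radii with different thresholds in the proof of
\cite[4.5]{MS3}, their measurability, the distinction as to which is larger,
and the absorption of the boundary term. Of two covering arguments, one
remains.
\item The differentiation of measures, used there to show that $Y$ carries
$f_\#\|V\|$. We count intervals instead.
\item The separate estimates of the total masses in \cite[7.4]{MS3}. They are
the halving step for a constant function.
\end{enumerate}
In addition, a single convolution (see \ref{lemma:test}) replaces the chain
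metrics, local extensions, and partition of unity in \cite[7.3]{MS3}. Apart
from basic measure theory, the proofs of Theorems \ref{Thm:A} and \ref{Thm:B}
rest on the isoperimetric inequality and the coarea formula, both of which
\cite{MS3} also uses. No result of \cite{MS2} or \cite{MS3} is assumed.

\section{Notation} \label{sec:notation}

\paragraph{Basic sources}
We use the terminology of H.~Federer \cite{Fed}, W.~Allard \cite{All}, and
U.~Menne \cite{Men}.

\paragraph{Review}
The difference of sets is $A \without B$, open balls are $\mathbf U(y,r)$, and
$\mathscr D$ indicates smooth functions with compact support. The restriction
of a measure to a set and its product with a function are both written with
$\restrict$. A member $V$ of the space $\mathbf V_k(U)$ of $k$ dimensional
varifolds in $U$ has weight $\|V\|$ and first variation $\delta V$. If
$\|\delta V\|$ is a Radon measure, then its absolutely continuous part with
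respect to $\|V\|$ is $\|V\| \restrict |\mathbf h(V,\cdot)|$, where
$\mathbf h(V,\cdot)$ is the generalised mean curvature, and a
$\|V\|+\|\delta V\|$ measurable set $E$ has the \emph{distributional boundary}
\[
V \boundary E = (\delta V) \restrict E
- \delta \big( V \restrict E \times \mathbf G(n,k) \big).
\]
A real valued $\|V\|+\|\delta V\|$ measurable function $f$ belongs to
$\mathbf T(V)$ if there is a $\|V\|$ measurable covector field $V \weakD f$,
summable over $K \cap \{x : |f(x)| \leq s\}$ for compact $K \subset U$ and
$s<\infty$, such that
\[
(\delta V)((g \circ f)\theta) = \int g(f(x))\, S_\natural \bullet
\Der\theta(x) + g'(f(x)) \langle \theta(x), V \weakD f(x) \rangle \ud V(x,S)
\]
for $\theta \in \mathscr D(U,\R^n)$ and all smooth $g : \R \to \R$ for which
$\spt g'$ is compact. If $f$ is of class $1$, then $f \in \mathbf T(V)$ and
$V \weakD f$ is its tangential derivative, so that
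$|V \weakD f| \leq |\Der f|$ holds $\|V\|$ almost everywhere; see
\cite[4.2, 4.5]{MS18}.

\paragraph{Results employed}
We record the two theorems we need and the meaning of zero boundary values.

\begin{miniremark}[Isoperimetric inequality] \label{fact:isoperimetric}
For each integer $k \geq 2$, there is $0 < \boldsymbol\gamma(k) < \infty$ such
that
\[
\|V\|(\R^n)^{1-1/k} \leq \boldsymbol\gamma(k)\, \|\delta V\|(\R^n)
\]
whenever $k \leq n$, $V \in \mathbf V_k(\R^n)$, $\|V\|(\R^n)<\infty$, and
$\boldsymbol\Theta^k(\|V\|,x) \geq 1$ for $\|V\|$ almost all $x$. This goes
back to \cite[7.1]{All} and \cite{MiS}; for the present form, see
\cite[3.5, 3.7]{MS18}.
\end{miniremark}

\begin{miniremark}[Coarea formula] \label{fact:coarea}
If $f \in \mathbf T(V)$, $E(y) = \{x : f(x)>y\}$, and $Z \subset \R$ is a
Borel set, then
\[
\int_Z \|V \boundary E(y)\|(U) \ud \mathscr L^1 y
= \int_{f^{-1}[Z]} |V \weakD f| \ud \|V\|;
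\]
see \cite[8.5, 8.29, 8.30]{Men} and \cite[4.11]{MS18}.
\end{miniremark}

\begin{miniremark}[Zero boundary values] \label{fact:boundary}
By definition (see \cite[9.1]{Men}, \cite[4.16]{MS18}), a nonnegative
$f \in \mathbf T(V)$ belongs to $\mathbf T_{\Bdry U}(V)$ if, for
$\mathscr L^1$ almost all $y>0$, the measures
$(\|V\|+\|\delta V\|) \restrict E(y)$ and $\|V \boundary E(y)\|$ are finite on
bounded sets and
\[
\int_{E(y) \times \mathbf G(n,k)} S_\natural \bullet \Der\theta(x) \ud V(x,S)
= ((\delta V) \restrict E(y))(\theta|U) - (V \boundary E(y))(\theta|U)
\]
for all $\theta \in \mathscr D(\R^n,\R^n)$. If $U = \R^n$, every nonnegative
member of $\mathbf T(V)$ has this property; see \cite[9.2]{Men}.
\end{miniremark}

\section{Sobolev-Poincaré inequality}

Here, we prove the halving step (see \ref{lemma:halving}) and deduce
Theorem~\ref{Thm:A} (see \ref{thm:sobolev}). Admitting one varifold in each
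dimension merges the three cases of the Hypotheses.

\begin{miniremark} \label{setting}
Suppose $m$ and $n$ are integers with $2 \leq m \leq n$, and $U \subset \R^n$
is open. For $k = 2, \ldots, m$, suppose $V_k \in \mathbf V_k(U)$,
$\|\delta V_k\|$ is a Radon measure, and
$\boldsymbol\Theta^k(\|V_k\|,x) \geq 1$ for $\|V_k\|$ almost all $x$. Assume
\[
\|\delta V_k\| \leq \|V_k\| \restrict |\mathbf h(V_k,\cdot)| + \|V_{k-1}\|
\quad \text{for $k = 3, \ldots, m$},
\]
and define
\[
\psi = \|\delta V_2\| + \sum_{k=3}^m \|V_k\| \restrict
|\mathbf h(V_k,\cdot)|^{k-1}, \qquad
\epsilon = \min_{2 \leq k \leq m}
\big( 5 \cdot 2^{k-1} \boldsymbol\gamma(k) \big)^{-k}.
\]
A function $f$ is called \emph{admissible} if, for $k = 2, \ldots, m$, we have
$f \in \mathbf T_{\Bdry U}(V_k)$ and $|V_k \weakD f(x)| \leq 1$ for $\|V_k\|$
almost all $x$. Finally, let
\[
\varrho(A) = \max_{2 \leq k \leq m}
\big( \epsilon^{-1} \|V_k\|(A) \big)^{1/k} \quad \text{for $A \subset U$}.
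\]
Thus, $\varrho(A) \leq r$ means that $\|V_k\|(A) \leq \epsilon r^k$ for
every $k$.
\end{miniremark}

\begin{remark} \label{remark:pairs}
If $V$ and $W$ satisfy the Hypotheses of the introduction, we take $V_m = V$,
$V_{m-1} = W$ in case $m \geq 3$, and $V_k = 0$ otherwise. Then,
\ref{setting} holds with the same measure $\psi$. Longer sequences describe
surfaces with corners; their study is suggested in a footnote to the
introduction of \cite{MS3}.
\end{remark}

\begin{lemma}[Halving] \label{lemma:halving}
Suppose the conditions of \ref{setting} hold, $f$ is admissible,
$0 < r \leq y < \infty$, $A(s) = \{x : |f(x)-y|<s\}$ for $s>0$, and
\[
\varrho(A(r)) \leq r, \qquad \psi(A(r)) \leq \epsilon r.
\]

Then, $\varrho(A(r/2)) \leq r/2$.
\end{lemma}

\begin{proof}
Fix $k$. If $k \geq 3$, the inequality $t \leq r^{-1} + r^{k-2} t^{k-1}$ for
$t \geq 0$, applied with $t = |\mathbf h(V_k,x)|$, yields
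\[
\|\delta V_k\|(A(r)) \leq r^{-1} \|V_k\|(A(r)) + r^{k-2} \psi(A(r))
+ \|V_{k-1}\|(A(r)) \leq 3 \epsilon r^{k-1}.
\]
The resulting bound also holds for $k=2$, because $\|\delta V_2\| \leq \psi$.

Let $E(t) = \{x : f(x)>t\}$ and $P(t) = \|V_k \boundary E(t)\|(U)$. By
\ref{fact:coarea},
\[
\int_{r/2}^r P(y-s) + P(y+s) \ud \mathscr L^1 s \leq \|V_k\|(A(r))
\leq \epsilon r^k.
\]
Hence, there is $s$ with $r/2 < s < r$ such that
$P(y-s)+P(y+s) \leq 2\epsilon r^{k-1}$ and such that the conditions in
\ref{fact:boundary} hold at both positive levels $y-s$ and $y+s$. Let
$C = E(y-s) \without E(y+s)$, so that $A(r/2) \subset C \subset A(r)$, and
regard $V' = V_k \restrict C \times \mathbf G(n,k)$ as a varifold of finite
mass in $\R^n$. Subtracting the equations in \ref{fact:boundary} for the two
levels, we obtain
\[
\|\delta V'\|(\R^n) \leq \|\delta V_k\|(C) + P(y-s) + P(y+s)
\leq 5 \epsilon r^{k-1}.
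\]
As $\|V_k\|$ almost every point of $C$ is a $\|V_k\|$ density point of $C$
(see \cite[2.8.18, 2.9.11]{Fed}), the density of $V'$ is at least $1$ at
$\|V'\|$ almost all points. Therefore, \ref{fact:isoperimetric} gives
\[
\|V_k\|(A(r/2)) \leq \|V'\|(\R^n)
\leq (5 \boldsymbol\gamma(k) \epsilon)^{k/(k-1)} r^k \leq \epsilon (r/2)^k;
\]
the last inequality is equivalent to
$\epsilon\, (5 \cdot 2^{k-1} \boldsymbol\gamma(k))^k \leq 1$.
\end{proof}

\begin{theorem} \label{thm:sobolev}
Suppose the conditions of \ref{setting} hold, $f$ is admissible, and
$E = \{x : f(x)>0\}$.

Then, some Borel set $Y \subset \R$ contains $f(x)$ for $\|V_m\|$ almost all
$x$ and satisfies
\[
\mathscr L^1(Y) \leq \varrho(E) + 4 \epsilon^{-1} \psi(E).
\]
\end{theorem}

\begin{proof}
Let $R = \varrho(E)$ and $\omega = f_\#(\psi \restrict E)$. We assume
$R + \psi(E) < \infty$ and $R>0$, as otherwise $Y = \R$ or $Y = \{0\}$ will
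do. Define
\[
H = \{ y : \text{$\omega(\mathbf U(y,r)) > \epsilon r$ for some $r>0$} \},
\qquad Y = [0,R] \cup H.
\]
The set $H$ is open, and $\mathscr L^1(H) \leq 4\epsilon^{-1}\omega(\R)$ by
the maximal inequality. (Each compact subset of $H$ is covered by finitely
many open intervals $I$ with $\mathscr L^1(I) < 2\epsilon^{-1}\omega(I)$, and
no point lies in three members of a minimal subcover.) This gives the bound
for $\mathscr L^1(Y)$.

Suppose $0 < y \notin Y$. Then $y>R$, so $f^{-1}[\mathbf U(y,R)] \subset E$.
Hence, \ref{lemma:halving} applies successively with $r = R, R/2, R/4, \ldots$
and shows that $\mu = f_\#\|V_m\|$ satisfies
\[
\mu(\mathbf U(y,2^{-i}R)) \leq \epsilon (2^{-i}R)^m \quad
\text{for $i = 0, 1, 2, \ldots$}
\]
Given a positive integer $j$, divide $(0,jR]$ into $2^i j$ half-open intervals
of length $2^{-i}R$. If one of them contains a point $y \notin Y$, then it is
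contained in $\mathbf U(y,2^{-i}R)$. Since $m \geq 2$, it follows that
\[
\mu((0,jR] \without Y) \leq 2^i j\, \epsilon (2^{-i}R)^m \to 0 \quad
\text{as $i \to \infty$}.
\]
As $f \geq 0$ and $0 \in Y$, we conclude $\mu(\R \without Y) = 0$.
\end{proof}

\section{Geodesic diameter}

We first construct smooth functions which detect geodesic distance (see
\ref{lemma:test}). Theorem~\ref{Thm:B} (see \ref{thm:diameter}) and the
estimate for immersions (see \ref{corollary:immersions}) then follow.

\begin{lemma} \label{lemma:test}
Suppose $X \subset \R^n$ is closed, $a,b \in X$, and $0 < s < \sigma_X(a,b)$.

Then, some nonnegative $f \in \mathscr D(\R^n,\R)$ satisfies $f(a)-f(b)>s$ and
$|\Der f(x)| \leq 1$ for $x \in X$.
\end{lemma}

\begin{proof}
Choose $t$ with $s < t < \sigma_X(a,b)$. For positive integers $j$ and
$x \in \R^n$, let $u_j(x)$ be the infimum of
\[
\int_0^l 1 + j \dist(C(\tau),X) \ud \mathscr L^1 \tau
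\]
over all $l \geq 0$ and all paths $C : [0,l] \to \R^n$ from $a$ to $x$ with
$\Lip C \leq 1$. Then $u_j(a)=0$ and $u_j(x) \geq |x-a|$. Appending segments
to paths shows that $u_j$ is locally Lipschitzian, with
$|\Der u_j| \leq 1 + j \dist(\cdot,X)$ almost everywhere.

We have $u_j(b) \geq t$ for some $j$. Otherwise, prolonging paths by the
constant value $b$, we would find paths $C_j : [0,t] \to \R^n$ from $a$ to $b$
with $\Lip C_j \leq 1$ and
$\int_0^t \dist(C_j(\tau),X) \ud \mathscr L^1 \tau \leq t/j$. A subsequence
would converge uniformly to a path in $X$ of length at most $t$, contrary to
$t < \sigma_X(a,b)$.

For such $j$, the Lipschitzian function $g = \max\{t-u_j,0\}$ has compact
support, $g(a)=t$, and $g(b)=0$. Its convolution $g_\eta$ with a nonnegative
mollifier supported in $\mathbf U(0,\eta)$ satisfies
$|\Der g_\eta| \leq 1+j\eta$ on $X$. We take $f = (1+j\eta)^{-1} g_\eta$ with
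$\eta>0$ small.
\end{proof}

\begin{remark}
The statement is the nontrivial half of \cite[7.3]{MS3}. The proof uses the
familiar device of replacing a constraint by a penalty.
\end{remark}

\begin{theorem} \label{thm:diameter}
Suppose the conditions of \ref{setting} hold with $U = \R^n$,
$\varrho(\R^n) < \infty$, $V_m$ is indecomposable of type
$\mathscr D(\R^n,\R)$, and $X = \bigcup_{k=2}^m \spt\|V_k\|$.

Then,
\[
\sigma_X(a,b) \leq 5 \epsilon^{-1} \psi(\R^n) \quad
\text{for $a,b \in \spt\|V_m\|$}.
\]
\end{theorem}

\begin{proof}
The number $R = \varrho(\R^n)$ does not exceed $\epsilon^{-1}\psi(\R^n)$.
Otherwise, $R$ would be positive, and \ref{lemma:halving}, applied with
$y=r=R$ to the constant function with value $R$, would give $R \leq R/2$.

Suppose $0 < s < \sigma_X(a,b)$ and take $f$ as in \ref{lemma:test}. Since $X$
contains the support of each $\|V_k\|$, the function $f$ is admissible. The
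set $Y$ furnished by \ref{thm:sobolev} satisfies
$\mathscr L^1(Y) \leq 5\epsilon^{-1}\psi(\R^n)$, and \ref{fact:coarea} with
$Z = \R \without Y$ yields
\[
V_m \boundary \{x : f(x)>y\} = 0 \quad
\text{for $\mathscr L^1$ almost all $y \notin Y$}.
\]
If $f(b) < y < f(a)$, then $\{x : f(x)>y\}$ is a neighbourhood of $a$ and its
complement is a neighbourhood of $b$, so both have positive $\|V_m\|$ measure.
By indecomposability, $\mathscr L^1$ almost all such $y$ belong to $Y$. Thus,
$s < f(a)-f(b) \leq \mathscr L^1(Y)$.
\end{proof}

As in \cite[7.12]{MS3}, the estimate passes to immersions by approximation.

\begin{corollary} \label{corollary:immersions}
Suppose $m$, $n$, and $\epsilon$ are as in \ref{setting}, $F : M \to \R^n$ is
an immersion of class $2$ of a compact connected $m$ dimensional
manifold-with-boundary, and $\sigma$ is the induced Riemannian distance.

Then, with $0^0=1$,
\[
\diam_\sigma M \leq 5\epsilon^{-1} \Big(
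\int_M |\mathbf h(F,\cdot)|^{m-1} \ud \mathscr H^m_\sigma
+ \int_{\partial M} |\mathbf h(F|\partial M,\cdot)|^{m-2}
\ud \mathscr H^{m-1}_\sigma \Big).
\]
\end{corollary}

\begin{proof}
If $F$ is an embedding, let $V$ be the varifold of $F[M]$, and let $W$ be that
of $F[\partial M]$ if $m \geq 3$ and $W=0$ if $m=2$. The Hypotheses hold by
the divergence theorem. If $V \boundary E = 0$, then the characteristic
function of $E$ has zero distributional gradient on the connected manifold
$F[M \without \partial M]$ and is therefore $\|V\|$ almost constant. Hence,
\ref{remark:pairs} and \ref{thm:diameter} apply with $X = F[M]$. In general,
we choose an embedding $G$ of class $2$ of $M$ into some Euclidean space,
apply the estimate to the embeddings $(F,tG)$, and let $t \to 0+$, noting that
$\epsilon$ does not depend on $n$.
\end{proof}

\section{Example}

This section shows that paths in $\spt\|V\|$ alone do not suffice in
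Theorem~\ref{Thm:B} when $m \geq 3$. We take a corridor with length of order
$N^m$ whose walls lie in a grid. The grid consists of order $N$ hypersurfaces,
each of which contributes order $N$ to $\psi$.

\begin{theorem} \label{thm:example}
Suppose $m$ and $n$ are integers with $3 \leq m \leq n$.

Then, there is $\Delta<\infty$ with the following property. For every integer
$N \geq 2$, there are compactly supported integral varifolds $V$ and $W$ with
bounded mean curvatures which satisfy the Hypotheses with $U=\R^n$, such that
$V$ is indecomposable of type $\mathscr D(\R^n,\R)$,
$\psi(\R^n) \leq \Delta N^2$, and the geodesic diameter of $\spt\|V\|$ is at
least $(N^m-3)/2$.
\end{theorem}

\begin{proof}
We work in $\R^m \subset \R^n$. Let $L = N^m-1$, and enumerate
$\{0,2,\ldots,2N-2\}^m$ as $z_0, \ldots, z_L$ so that $|z_i-z_{i-1}|=2$; this
is possible by induction on the dimension, traversing consecutive layers in
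opposite orders. With $[z_{i-1},z_i]$ denoting the segment, define
\[
K_i = [z_{i-1},z_i] + [0,1]^m, \qquad
K = \bigcup_{i=1}^L K_i \subset Q = [0,2N]^m.
\]
If $|i-j| \geq 2$, the two corresponding segments are disjoint products of
intervals with even endpoints. Their projections to some coordinate axis then
have distance at least $2$, whence $\dist(K_i,K_j) \geq 1$. It follows that a
path in $K$ from $K_1$ to $K_L$ meets every $K_i$. Considering the odd indices
$i$, we see that its length is at least $L/2-1 = (N^m-3)/2$.

Let $V$ be the varifold of $K$ with multiplicity one. Then
\[
\spt\|V\| = K, \qquad \|\delta V\| = \mathscr H^{m-1} \restrict \Bdry K,
\]
and $\mathbf h(V,\cdot)$ vanishes $\|V\|$ almost everywhere. Consecutive boxes
share a unit cube, so the open set $\bigcup_{i=1}^L \Int K_i$ is connected; it
also has full $\|V\|$ measure. If $V \boundary E = 0$, then the characteristic
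function of $E$ has zero distributional gradient on this set and is thus
$\|V\|$ almost constant. Hence, $V$ is indecomposable of type
$\mathscr D(\R^n,\R)$.

Independently of $N$, fix a smooth compact hypersurface $\Sigma$ of $\R^m$,
without boundary, which contains $[0,1]^{m-1} \times \{0\}$, and let
$\kappa = \sup |\mathbf h(\Sigma,\cdot)|$. The set $\Bdry K$ is covered by the
$m(2N+1)$ sections
\[
Q \cap \{x : x_i = j\}, \qquad i = 1, \ldots, m, \quad j = 0, \ldots, 2N.
\]
For each section, choose an isometric copy of $2N\Sigma$ containing it, and
let $W$ be the sum of the varifolds of these copies. Then
\[
\|\delta V\| \leq \|W\|, \qquad \|\delta W\| \leq \kappa (2N)^{-1} \|W\|.
\]
Thus, the Hypotheses hold, and
\[
\psi(\R^n) \leq \Big( \frac{\kappa}{2N} \Big)^{m-2} \|W\|(\R^n)
= 2N(2N+1)\, m \kappa^{m-2} \mathscr H^{m-1}(\Sigma). \qedhere
\]
\end{proof}

\begin{remark} \label{remark:gap}
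For large $N$, this contradicts \cite[7.4]{MS3} as stated. The proof there
infers $|W \weakD f| \leq 1$ from the bound $|\Der f| \leq 1$ on $\spt\|V\|$,
which is justified when $\spt\|W\| \subset \spt\|V\|$. The corresponding
inclusion should also be added to \cite[7.19, 8.4]{MS3}, where an auxiliary
varifold $W$ occurs. It already holds in \cite[7.12, 8.17]{MS3}, so these
results and their consequences, including the bound for the Plateau problem in
\v{C}ech homology, are unaffected. The same is true of the bound for integral
currents with smooth boundary, which we derive next.
\end{remark}

\section{Plateau problem}

Finally, we deduce the first theorem of the introduction of \cite{MS3}. The
verification of indecomposability by slicing follows the idea of \cite{MS2}.

\begin{theorem} \label{thm:plateau}
Suppose $m$, $n$, and $\epsilon$ are as in \ref{setting}, $B \subset \R^n$ is
a compact submanifold of class $2$ and dimension $m-1$, the current
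$S \in \mathbf I_m(\R^n)$ has least mass among integral currents with boundary
$\boundary S$, $\|\boundary S\| = \mathscr H^{m-1} \restrict B$, and
$\boundary S$ is indecomposable in the sense of \cite[4.2.25]{Fed}.

Then, with $0^0=1$, the geodesic diameter of $\spt\|S\|$ is at most
\[
5\epsilon^{-1} \int_B |\mathbf h(B,\cdot)|^{m-2} \ud \mathscr H^{m-1}.
\]
\end{theorem}

\begin{proof}
Let $V$ be the integral varifold with $\|V\| = \|S\|$. Minimality gives
$\|\delta V\| \leq \|\boundary S\|$ by \cite[4.8\,(4)]{All}; in particular,
$\mathbf h(V,\cdot)$ vanishes $\|V\|$ almost everywhere. Let $W$ be the
varifold of $B$ if $m \geq 3$ and $W=0$ if $m=2$. Since $B \subset \spt\|S\|$,
it suffices, by \ref{remark:pairs} and \ref{thm:diameter}, to show that $V$ is
indecomposable of type $\mathscr D(\R^n,\R)$.

Let $f \in \mathscr D(\R^n,\R)$ and $E(y) = \{x : f(x)>y\}$. For every Borel
set $Z$, the integral over $y \in Z$ of the mass of the slice
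$(\boundary S) \restrict E(y) - \boundary (S \restrict E(y))$ equals
$\int_{f^{-1}[Z]} |V \weakD f| \ud \|V\|$; see
\cite[4.2.1, 4.3.2\,(2), 4.3.4]{Fed}. Comparing with \ref{fact:coarea}, we
obtain
\[
\boundary (S \restrict E(y)) = (\boundary S) \restrict E(y)
\]
for $\mathscr L^1$ almost all $y$ with $V \boundary E(y) = 0$. For such $y$,
the restrictions of $\boundary S$ to $E(y)$ and to its complement are integral
cycles whose masses add up to that of $\boundary S$. One of them vanishes,
because $\boundary S$ is indecomposable. The corresponding restriction of $S$
is then a cycle, and it vanishes by minimality.
\end{proof}

\end{document}
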